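\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\F{\mathcal{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Asymptotic product formulas for volumes of flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Product formulas for the volume of a flow polytope of the complete graph $K_{n+1}$ are known only for special netflows. We prove that, up to a subexponential factor, a product formula holds for every dominant netflow. If $x$ is the analytic center of the polytope, then the volume is
$$\Big(\frac{e}{2\pi}\Big)^{3n/2}\prod_{i<j}(e\,x_{ij})\prod_{k=1}^n\frac1{x_{k-1,k}}\cdot e^{O(n^{1-\delta})}.$$
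We prove a formula of the same kind, with the same constant, for the Kostant partition function at every dominant weight of polynomial height. Our method shows that the constant does not depend on the netflow. Its value is then forced by the product of Catalan numbers that gives the volume of the Chan-Robbins-Yuen polytope.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:in}

In this paper we determine the volumes and the numbers of lattice points of flow polytopes of the complete graph, up to a subexponential factor, throughout the dominant cone. The only exact evaluation we use is the volume of the Chan-Robbins-Yuen polytope. That single formula turns out to control the whole cone.

Let $a=(a_0,\ldots,a_n)$ have coordinate sum $0$. The flow polytope $\F(a)$ consists of the arrays $(x_{ij})_{0\le i<j\le n}$ of nonnegative reals with $\sum x_{ij}(e_i-e_j)=a$. Let $V(a)$ be its volume relative to the lattice, so that its normalized volume is $\binom n2!\,V(a)$. For integral $a$, the number $K(a)$ of its lattice points is the Kostant partition function of type $A_n$. The polytope $\F(1,0,\ldots,0,-1)$ is the Chan-Robbins-Yuen polytope $CRY_n$. Chan, Robbins and Yuen \cite{cry} conjectured, and Zeilberger \cite{z} proved, that
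\begin{equation}\label{eq:cry}
\binom n2!\;V(1,0,\ldots,0,-1)=\prod_{i=1}^{n-2}C_i,
\end{equation}
where $C_i$ is the $i$th Catalan number. A combinatorial proof was recently found by Shyntas \cite{sh}. Further product formulas were obtained by Baldoni and Vergne \cite{bv}, by M\'esz\'aros \cite{m}, and by M\'esz\'aros, Morales and Rhoades \cite{mmr}. All of them concern special netflows.

For other netflows there are bounds. Barvinok \cite{ba} showed that an entropy maximization problem estimates $K(a)$ up to a factor $e^{O(n\log n)}$ when $a$ has polynomial size. Lorentzian polynomials have since led to explicit lower bounds, in the work of Br\"and\'en, Leake and Pak \cite{blp}, Leake and Morales \cite{lm}, and Leake and Mohammadi Yekta \cite{ly}. The case of Tesler matrices is studied in \cite{bbm}. Lewis and Morales \cite{lem} computed many values at dominant weights such as $2\rho=(n,n-2,\ldots,-n)$. To our knowledge, no earlier estimate is accurate to within a subexponential factor for a general dominant weight, or for $2\rho$.

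Call $a$ \textbf{dominant} if $a\neq0$ and $a_0\ge a_1\ge\cdots\ge a_n$. Our first result is the following.

\begin{theorem}\label{thm:vol}
There is an absolute constant $\delta>0$ with the following property. Let $a\in\R^{n+1}$ be dominant, and let $x$ be the point of $\F(a)$ that maximizes $\prod x_{ij}$. Then, uniformly in $a$,
$$V(a)=\Big(\frac{e}{2\pi}\Big)^{3n/2}\prod_{i<j}(e\,x_{ij})\prod_{k=1}^n\frac1{x_{k-1,k}}\cdot\exp\big(O(n^{1-\delta})\big).$$
\end{theorem}

For example, let $H_i$ be the $i$th harmonic number and $a_i=H_{n-i}-H_i$. Then $x_{ij}=1/(j-i)$, so
$$V(a)=\Big(\frac e{2\pi}\Big)^{3n/2}\frac{e^{\binom{n+1}2}}{1!\,2!\cdots n!}\cdot \exp\big(O(n^{1-\delta})\big).$$
The same constant governs lattice points. Define the \textbf{height} of $a$ to be $h(a)=\max_k(a_0+\cdots+a_k)$.

\begin{theorem}\label{thm:kost}
For every $0<\eps\le1$ there is $\delta>0$ with the following property. Let $a\in\Z^{n+1}$ be dominant with $n^\eps\le h(a)\le n^{1/\eps}$. Let $x$ be the point of $\F(a)$ that maximizes $\prod(1+x_{ij})^{1+x_{ij}}/x_{ij}^{x_{ij}}$. Then, uniformly in $a$,
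$$K(a)=\Big(\frac{e}{2\pi}\Big)^{3n/2}\prod_{i<j}\frac{(1+x_{ij})^{1+x_{ij}}}{x_{ij}^{x_{ij}}}\prod_{k=1}^n\log\Big(1+\frac1{x_{k-1,k}}\Big)\cdot\exp\big(O(n^{1-\delta})\big).$$
\end{theorem}

Theorem \ref{thm:kost} applies to $2\rho$, to $(1,\ldots,1,-1,\ldots,-1)$, to Tesler matrices, and to the dilates $t\,CRY_n$ with $t$ polynomial in $n$. In both theorems $x$ is the solution of a convex program. Both are special cases of Theorem \ref{thm:reg} below, in which dominance is replaced by slow variation of the Lagrange multipliers.

We use the random flows of Barvinok and Hartigan \cite{bh}. Their Gaussian approximation does not apply here, since the fluctuation at a vertex comes mostly from a bounded number of short edges. Instead we cut the vertex set into blocks, and show that the edges between blocks change the answer only by a subexponential factor. Locally every block looks the same, so there is one universal constant, which we read off from \eqref{eq:cry}. Cutting into blocks is a standard idea in statistical mechanics. The next-order expansions for one-dimensional log gases \cite{ss} are a close analogue.

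The paper is organized as follows. Section \ref{sec:back} sets up random flows and the concavity results that we need. Section \ref{sec:blocks} compares a flow polytope with its blocks. Section \ref{sec:unit} treats equal weights, and Section \ref{sec:reg} treats slowly varying weights. In Section \ref{sec:dom} we prove that dominant netflows have slowly varying weights. In Section \ref{sec:const} we evaluate the constant. Section \ref{sec:ehr} gives a closed form for lattice points of dilates of $CRY_n$.

\section{Background information}\label{sec:back}

\subsection{Flow polytopes}
We call the elements of $[n]$ \textbf{cuts}, and think of the cut $k$ as lying between the vertices $k-1$ and $k$. We identify the edge $(i,j)$ with the interval $I=(i,j]=\{i+1,\ldots,j\}$ of the cuts that it crosses. Let $\chi_I\in\R^n$ be the indicator vector of $I$. With $s_k=a_0+\cdots+a_{k-1}$, the equations of $\F(a)$ read $\sum_Ix_I\chi_I=s$. From now on we regard $V$ and $K$ as functions of $s$.

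Forgetting the edges of length one identifies the flow polytope with
$$\Big\{x\in\R_{\ge0}^{d}\ :\ \sum_{|I|\ge2}x_I\chi_I\le s\Big\},\qquad d=\binom n2 .$$
Here $V(s)$ is the Lebesgue volume and $K(s)$ is the number of integer points. Thus $V$ and $K$ are nondecreasing in $s$, and $V$ is homogeneous of degree $d$. By the Brunn-Minkowski inequality, $V$ is log-concave. Placing a unit cube at each integer point gives
\begin{equation}\label{eq:cube}
V(s)\le K(s)\le V\Big(s+\sum_I\chi_I\Big)\qquad(s\in\Z_{\ge0}^n).
\end{equation}

\subsection{Random flows}
Fix \textbf{weights} $g\in\R_{>0}^n$ and put $r_I=g\cdot\chi_I$. We consider independent random variables $X_I$ in two models.
\begin{itemize}
\item In the \textbf{continuous model}, $X_I$ is exponential with rate $r_I$. We put $W(r)=-\log r$ and $m(r)=1/r$.
\item In the \textbf{discrete model}, $\Pr(X_I=k)=(1-e^{-r_I})e^{-kr_I}$ for $k\ge0$. We put $W(r)=-\log(1-e^{-r})$ and $m(r)=1/(e^r-1)$.
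\end{itemize}
In both models $W'=-m$, the function $m$ is decreasing, and $X_I$ has mean $m(r_I)\le1/r_I$ and variance at most $1/r_I^2$. The density, respectively the probability mass function, of $S=\sum X_I\chi_I$ is
\begin{equation}\label{eq:p}
p(z)=V(z)\,e^{-g\cdot z-\sum W(r_I)},\qquad\text{respectively}\qquad p(z)=K(z)\,e^{-g\cdot z-\sum W(r_I)}.
\end{equation}
In the discrete model the arguments of $p$ are always integral. Since $V$ and $K$ are nondecreasing,
\begin{equation}\label{eq:mono}
p(z+v)\ge e^{-g\cdot v}p(z)\qquad\text{for }v\ge0 .
\end{equation}

Suppose that $s\in\R^n_{>0}$. The strictly convex function $\Phi(g)=g\cdot s+\sum W(r_I)$ tends to infinity at the boundary of $\R^n_{>0}$ and at infinity. We call its minimizer the \textbf{weights of $s$}. They are characterized by $\E S=s$. By Lagrange multipliers, $x_I=m(r_I)$ is the point that appears in Theorem \ref{thm:vol}, respectively Theorem \ref{thm:kost}, and $e^{\Phi(g)}$ is the product over $i<j$ there. By \eqref{eq:p}, $V(s)$, respectively $K(s)$, equals $e^{\Phi(g)}p(\E S)$. So we have to estimate $p(\E S)$.

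Let $0<\eps\le1$. We call $g$ \textbf{$\eps$-regular} if
\begin{itemize}
\item[(R1)] $n^{-1/\eps}\le g_k\le n^{1/\eps}$ for all $k$;
\item[(R2)] $\sum_{k<n}|\log(g_{k+1}/g_k)|\le n^{1-\eps}$;
\item[(R3)] in the discrete model, also $\sum_kg_k\le n^{1-\eps}$ and $\E S\in\Z^n$.
\end{itemize}

\begin{theorem}\label{thm:reg}
For every $\eps$ there is $\delta>0$ such that, in either model and for all $\eps$-regular weights,
$$\log p(\E S)=\sum_{k=1}^n\log g_k+\kappa n+O(n^{1-\delta}),\qquad\text{where}\quad\kappa=\frac32\log\frac e{2\pi}.$$
\end{theorem}

Throughout, implied constants depend only on $\eps$, and $n$ is large. We will use the following consequence of (R1). For $i<j-1$ we have $g_{i+1}/r_{(i,j]}\le\log(r_{(i,j]}/r_{(i+1,j]})$. Telescoping this inequality and its mirror image gives
\begin{equation}\label{eq:tele}
\sum_{i:\,i<j}\frac{g_{i+1}}{r_{(i,j]}}=O(\log n)\ \text{ for each }j,\qquad \sum_{j:\,j>i}\frac{g_j}{r_{(i,j]}}=O(\log n)\ \text{ for each }i.
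\end{equation}

\subsection{Concavity}
In the continuous model $\log p$ is concave. In the discrete model we use two published results as a substitute. For $F=\sum c_\alpha x^\alpha$ write $\mathrm N(F)=\sum c_\alpha x^\alpha/\alpha!$, where terms with a negative exponent are discarded. Lorentzian polynomials are closed under partial derivatives and under setting a variable to zero \cite{brh}.
\begin{itemize}
\item Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{hmms} proved that $\mathrm N\big(x^\beta\prod_{i<j}\sum_{k\ge0}(x_i/x_j)^k\big)$ is Lorentzian for every $\beta\in\Z_{\ge0}^{n+1}$.
\item Br\"and\'en, Leake and Pak \cite[Theorem 5.10]{blp} proved that if $F$ is a homogeneous polynomial, $\mathrm N(F)$ is Lorentzian and $\sum\alpha_i=\deg F$, then
$$c_\alpha\ge\prod_i\frac{\alpha_i^{\alpha_i}}{(1+\alpha_i)^{1+\alpha_i}}\cdot\inf_{x>0}\frac{F(x)}{x^\alpha}.$$
\end{itemize}

\begin{lemma}\label{lem:jensen}
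Partition $[n]$ into $\nu$ intervals. Let $Y$ be a random vector with finitely many values that is constant on each interval, with $\E Y=0$ and $\|Y\|_\infty\le n^{O(1)}$. In the discrete model assume that $Y$ is integral. Then
$$\log p(s)\ge\E\log p(s+Y)-O(\nu\log n).$$
\end{lemma}

\proof In the continuous model this is Jensen's inequality. In the discrete model it suffices to prove the inequality for $K$, and we may assume that its right side is finite. Let $a$ and $b$ be the netflows that correspond to $s$ and $s+Y$. They agree outside a fixed set $J$ of at most $\nu+1$ vertices. Also $|b_i-a_i|\le T$ for an integer $T=n^{O(1)}$. Let
$$F(x)=\sum_c K(c)\prod_{i\in J}x_i^{c_i-a_i+T},$$
summed over the netflows $c$ with $c_i=a_i$ for $i\notin J$ and $c_i\ge a_i-T$ for $i\in J$. We obtain $\mathrm N(F)$ from the polynomial of \cite{hmms}, with $\beta$ large, by differentiating and then setting $x_i=0$ for $i\notin J$. So $\mathrm N(F)$ is Lorentzian. For $\alpha=(T,\ldots,T)$ and $x>0$,
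$$F(x)/x^\alpha\ge\E\big[K(b)x^{b-a}\big]\ge\exp\E\log K(b).$$
By \cite{blp}, $K(a)\ge(e(T+1))^{-|J|}\exp\E\log K(b)$. \qed

\section{Cutting a flow polytope into blocks}\label{sec:blocks}

Partition $[n]$ into intervals, called \textbf{blocks}. For a block $B$ let $S_B=\sum_{I\subseteq B}X_I\chi_I$. This is the random flow on the complete graph with the weights $(g_k)_{k\in B}$, and we write $p_B$ for its function \eqref{eq:p}. An edge that is contained in no block is \textbf{outer}. Let $N$ be the sum of $X_I\chi_I$ over the outer edges. With $p_0(z)=\prod_Bp_B(z_B)$ we have
\begin{equation}\label{eq:conv}
p(s)=\E\,p_0(s-N),\qquad\text{and hence}\qquad p(s)\le\prod_B\sup p_B .
\end{equation}
For a block with a single cut $k$ we have $\sup p_B=p_B(0)\le g_k$.

We now prove a converse to this upper bound. It rests on the fact that $N$ is nearly constant on short intervals, so that it has few effective degrees of freedom.

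\begin{lemma}\label{lem:glue}
Assume {\rm(R1)}. Take a second partition of $[n]$ into $\nu$ intervals, called cells. Let $s$ and $z$ have entries of size $n^{O(1)}$. For a cell $\Gamma$ put
$$Y_\Gamma=\max_{k\in\Gamma}\,(N_k+z_k-s_k).$$
In the continuous model, round $Y_\Gamma$ up to a multiple of $\tau=n^{-1-1/\eps}$. If $\E Y_\Gamma\le0$ for all $\Gamma$, then
$$\log p(s)\ge\log p_0(z)-g\cdot(s-z-\E N)-O(\nu\log n).$$
\end{lemma}

\proof Let $Y\in\R^n$ have the value $Y_\Gamma$ on each cell $\Gamma$. Let $\Omega$ be the event that $X_I\le n^{2/\eps}$ for all outer edges. By (R1), each of these inequalities fails with probability at most $\exp(-n^{1/\eps})$. Write $\E'$ for expectation conditioned on $\Omega$. The conditioning keeps the $X_I$ independent and makes them stochastically smaller. Hence $\E'Y\le\E Y\le0$. It changes $g\cdot\E N$ by $O(1)$. On $\Omega$ the vector $Y$ takes at most $n^{O(\nu)}$ values.

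For such a value $y$, let $A_y=\Omega\cap\{Y=y\}$. On $A_y$ we have $s+y-N\ge z$. So \eqref{eq:conv}, \eqref{eq:mono} for the blocks, and Jensen's inequality give
$$\log p(s+y)\ge\log\Pr(A_y)+\log p_0(z)-g\cdot\big(s+y-z-\E[N\mid A_y]\big).$$
Average over $y$, and bound the entropy of $Y$ by the logarithm of its number of values. We get
$$\E'\log p(s+Y)\ge\log p_0(z)-g\cdot(s-z-\E N)-g\cdot\E'Y-O(\nu\log n).$$

Choose an independent random vector $U\ge0$, constant on cells, with mean $-\E'Y$. In the continuous model take $U$ deterministic. In the discrete model round each entry at random to an adjacent integer. By \eqref{eq:mono}, replacing $Y$ by $Y+U$ on the left side costs at most $g\cdot\E U=-g\cdot\E'Y$. This cancels the third term on the right. Now apply Lemma \ref{lem:jensen} to $Y+U$. \qed

\medskip

Fix an integer $q$ with $2\le q\le n^{1/20}$, and put $\ell=q^5$. For an interval $B$ let $\gamma_B=\min_{k\in B}g_k$. Call $B$ \textbf{flat} if $|B|=\ell$ and $\max_{k\in B}g_k\le(1+\ell^{-3})\gamma_B$. In the discrete model we also require $\gamma_B\le\ell^{-4}$.

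\begin{proposition}\label{prop:glue}
Assume {\rm(R1)}. Suppose that each block is flat or is a single cut, and that at most $n/q$ blocks are single cuts. Let $s$ and $z$ have entries of size $n^{O(1)}$. Suppose that $u=s-z-\E N$ satisfies
$$\frac1{2q\gamma_B}\le u_k\le\frac1{q\gamma_B}\ \text{ for $k$ in a flat block $B$},\qquad u_k=m(g_k)\ \text{ if $\{k\}$ is a block}.$$
Then $\log p(s)\ge\log p_0(z)-O(n\log^2n/q)$.
\end{proposition}

\proof We have $g\cdot u\le3n/q$. By Lemma \ref{lem:glue}, it suffices to find $O(n\log n/q)$ cells with $\E Y_\Gamma\le0$.

Divide each flat block $B$ into runs of $q$ consecutive cuts. Call a run \textbf{central} if at least $q^4$ cuts of $B$ lie on each side of it. For a run $\Gamma=\{k_0,\ldots,k_1\}$, let $\sigma_\Gamma^2$ be the sum of $r_I^{-2}$ over the outer edges with an endpoint among the vertices $k_0,\ldots,k_1-1$. Call $\Gamma$ \textbf{quiet} if it is central and $\sigma_\Gamma\le1/(8q\gamma_B)$. The cells are the quiet runs, together with all remaining cuts taken singly.

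For a cell $\{k\}$ we have $\E(N_k+z_k-s_k)=-u_k\le0$. In the continuous model $u_k\ge\tau$, so rounding does no harm.

Next let $\Gamma$ be a quiet run. The difference $N_{k+1}-N_k$ is the outer flow leaving the vertex $k$ minus the outer flow entering it. No outer edge joins two of the vertices $k_0,\ldots,k_1-1$, so these differences are independent. Doob's inequality gives
$$\E\max_{k\in\Gamma}(N_k-\E N_k)\le2\sigma_\Gamma\le\frac1{4q\gamma_B}.$$
Since $u_k\ge1/(2q\gamma_B)$ and $\tau\le1/(4q\gamma_B)$, we get $\E Y_\Gamma\le0$.

It remains to count the cells. There are at most $n/q$ quiet runs, and the runs that are not central contain $O(n/q)$ cuts. An outer edge $I$ counted by $\sigma_\Gamma^2$ for a central run contains at least $q^4$ cuts of $B$, so $r_I\ge q^4\gamma_B$. Also its first or its last cut lies in $B$. Therefore, by \eqref{eq:tele},
$$\sum_{\Gamma\text{ central}}\gamma_B^2\sigma_\Gamma^2\le q^{-4}\sum_{i<j}\frac{g_{i+1}+g_j}{r_{(i,j]}}=O(q^{-4}n\log n).$$
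So $O(q^{-2}n\log n)$ central runs fail to be quiet. They contain $O(n\log n/q)$ cuts. \qed

\section{Equal weights}\label{sec:unit}

Consider the continuous model on $\ell$ cuts with all weights equal to $1$. Let $f_\ell$ be its density, $\mu_\ell$ its mean, and $M_\ell=\sup f_\ell$. The upper bound \eqref{eq:conv} involves the maximum of a density, whereas we need its value at the mean. In this section we show that the two agree up to a subexponential factor.

Each coordinate of $\mu_\ell=\sum\chi_I/|I|$ lies in $[1,\ell]$, and the coordinates sum to $\binom{\ell+1}2$. By \eqref{eq:conv}, we have $M_\ell\le1$ and $M_{\ell+\ell'}\le M_\ell M_{\ell'}$.

\begin{lemma}\label{lem:crude}
Let $\ell\ge2$.
\begin{itemize}
\item[(a)] There is an absolute constant $c_0$ such that $\log f_\ell(\mu_\ell+v)\ge-c_0\ell$ whenever $\|v\|_\infty\le1/2$.
\item[(b)] There is $z^\circ\ge0$ with the same coordinate sum as $\mu_\ell$ and with $f_\ell(z^\circ)\ge M_\ell/20$.
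\end{itemize}
\end{lemma}

\proof (a) By \eqref{eq:mono} it suffices to treat $v=-\frac12\one$. Double the rates of the edges of length one. The new density $f'$ is log-concave, has mean $\mu_\ell-\frac12\one$, and satisfies $f'\le2^\ell f_\ell$. By Jensen's inequality, the value of $\log f'$ at the mean is at least minus the entropy of $f'$. Use the unimodular coordinates $S_1,S_2-S_1,\ldots,S_\ell-S_{\ell-1}$. Each has variance at most $2\sum_LL^{-2}$, so the entropy is $O(\ell)$.

(b) Put $E=\binom{\ell+1}2$, and take $z$ with $f_\ell(z)\ge M_\ell/2$. Parametrize the ray through $z$ by its coordinate sum $t$. On this ray $f_\ell$ is proportional to $t^{E-\ell}e^{-t}$. The ratio of the value at $t=E$ to the maximum, which is at $t=E-\ell$, equals
$$\Big(\frac E{E-\ell}\Big)^{E-\ell}e^{-\ell}\ge e^{-\ell^2/E}\ge e^{-2}.$$
Let $z^\circ$ be the point with $t=E$. \qed

\medskip

By Fekete's lemma and Lemma \ref{lem:crude}(a), the limit
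$$\kappa=\lim_{\ell\to\infty}\frac{\log M_\ell}\ell=\inf_\ell\frac{\log M_\ell}\ell$$
exists and is finite. Until Section \ref{sec:const}, this is the meaning of $\kappa$.

\begin{proposition}\label{prop:unit}
For all $\ell$ we have $\log f_\ell(\mu_\ell)\ge\kappa\ell-O(\ell^{20/21})$. If $\ell$ is a fifth power, then $\log M_\ell\le\kappa\ell+O(\ell^{5/6})$.
\end{proposition}

\proof We claim that for $\ell=q^5$ and $n\ge\ell^4$,
\begin{equation}\label{eq:claim}
\frac{\log f_n(\mu_n)}n\ge\frac{\log M_\ell}\ell-O\Big(\frac{\log^2n}q\Big).
\end{equation}
Taking $q=\lfloor n^{1/20}\rfloor$ then gives the first assertion. Applying \eqref{eq:claim} to the pairs $(\ell,\ell^4),(\ell^4,\ell^{16}),\ldots$ and summing gives the second.

To prove \eqref{eq:claim}, we place copies of $z^\circ$ along $[n]$ and average over their position. Let $w=z^\circ-\mu_\ell$. Then $\sum w_t=0$ and $\sum|w_t|\le2\ell^2$. For $j\in\Z$ put $B_j=(j,j+\ell]$ and
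$$\lambda_j=\Big(1-\frac2q\Big)\min\Big(1,\frac{j_+}{\ell^3},\frac{(n-\ell-j)_+}{\ell^3}\Big).$$
Note that $\lambda_j=0$ unless $B_j\subseteq[n]$.

Fix a residue $o$ modulo $\ell$. Take as blocks the intervals $B_j\subseteq[n]$ with $j\equiv o$, and the at most $2\ell$ remaining cuts singly. On a block $B_j$ put
$$z=\mu_\ell+\lambda_jw-\tfrac1q\one,\qquad s^{o}=\mu_n+\lambda_jw.$$
On the single cuts put $z=0$ and $s^o=\mu_n$. Then $s^o-z-\E N$ equals $1/q$ on each $B_j$ and equals $1$ on the single cuts. So Proposition \ref{prop:glue} applies.

On $B_j$ we have $z=\lambda_jz^\circ+(1-\lambda_j)(\mu_\ell+v)$ with $\|v\|_\infty\le1/2$. Log-concavity, Lemma \ref{lem:crude} and $f_\ell\le1$ give
$$\log f_\ell(z_{B_j})\ge\log M_\ell-O(1)-c_0(1-\lambda_j)\ell.$$
The sum of $(1-\lambda_j)\ell$ over these blocks is $O(n/q+\ell^3)=O(n/q)$. Hence
$$\log f_n(s^o)\ge\frac n\ell\log M_\ell-O(n\log^2n/q).$$
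By log-concavity, the same bound holds at the average $\bar s$ of the $\ell$ points $s^o$. Since $\sum w_t=0$,
$$|\bar s_k-(\mu_n)_k|=\frac1\ell\Big|\sum_{t=1}^\ell(\lambda_{k-t}-\lambda_k)w_t\Big|\le\frac2\ell .$$
So $\mu_n=(1-\frac4\ell)\bar s+\frac4\ell(\mu_n+v)$ for some $v$ with $\|v\|_\infty\le1/2$. Lemma \ref{lem:crude}(a) now gives $\log f_n(\mu_n)\ge\log f_n(\bar s)-4c_0n/\ell$, which proves \eqref{eq:claim}. \qed

\section{Regular weights}\label{sec:reg}

In this section we prove Theorem \ref{thm:reg}, apart from the value of $\kappa$. We first compare a flat block with the model of Section \ref{sec:unit}.

\begin{lemma}\label{lem:flat}
Let $B$ be flat and $\gamma=\gamma_B$. The following hold in both models.
\begin{itemize}
\item[(a)] $\log\sup p_B\le\log M_\ell+\sum_{k\in B}\log g_k+O(1)$.
\item[(b)] If $z\ge0$ and $\gamma\sum z_k\le2\ell^2$, then $\log p_B(z)\ge\log f_\ell(\gamma z)+\sum_{k\in B}\log g_k-O(1)$.
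\item[(c)] $\mu_\ell-2\ell^{-2}\one\le\gamma\,\E S_B\le\mu_\ell$.
\end{itemize}
\end{lemma}

\proof There are at most $\ell^2$ edges in $B$, and each has $\gamma|I|\le r_I\le(1+\ell^{-3})\gamma|I|$. If all weights were equal to $\gamma$, homogeneity of $V$ would give the density $\gamma^\ell f_\ell(\gamma z)$. Passing to the actual weights multiplies $\prod r_I$ and $\prod g_k$ by $e^{O(1)}$. It multiplies $e^{-g\cdot z}$ by a factor between $\exp(-\ell^{-3}\gamma\sum z_k)$ and $1$. This proves (a) and (b) in the continuous model.

In the discrete model, $\sum_{I\subseteq B}r_I\le2\gamma\ell^3=O(1)$. So (a) and (b) follow from the continuous case, from \eqref{eq:cube}, and from $re^{-r}\le1-e^{-r}\le r$.

Part (c) follows from $(\mu_\ell)_k\le\ell$, together with $1/r-1/2\le m(r)\le1/r$ and $\gamma\le\ell^{-4}$ in the discrete model. \qed

\begin{proposition}\label{prop:reg}
Theorem \ref{thm:reg} holds with the constant $\kappa$ of Section \ref{sec:unit}.
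\end{proposition}

\proof Let $q=\lfloor n^{\eps/22}\rfloor$ and $\ell=q^5$. Divide $[n]$ into intervals of length $\ell$ and a remainder. Consider an interval of length $\ell$ that is not flat. Either it contributes at least $\ell^{-3}/2$ to the sum in (R2), or we are in the discrete model and it contributes at least $\ell^{-3}$ to the sum in (R3). So these intervals and the remainder contain at most $3\ell^4n^{1-\eps}+\ell\le n/q$ cuts. Take as blocks the flat intervals, and all other cuts singly.

By \eqref{eq:conv}, Lemma \ref{lem:flat}(a) and Proposition \ref{prop:unit},
$$\log p(\E S)\le\sum_k\log g_k+\kappa n+O(n/q+n\ell^{-1/6}).$$

For the lower bound take $s=\E S$. Put $z=0$ on the single cuts, and $z_B=(\mu_\ell-\frac1q\one)/\gamma_B$ on a flat block $B$. In the discrete model round $z_B$ up to an integer vector. On each block, $s-z-\E N$ equals $\E S_B-z_B$. So Lemma \ref{lem:flat}(c) verifies the hypothesis of Proposition \ref{prop:glue}.

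It remains to bound $p_0(z)$. Log-concavity, Lemma \ref{lem:crude}(a) and Proposition \ref{prop:unit} give
$$\log f_\ell\big(\mu_\ell-\tfrac1q\one\big)\ge\big(1-\tfrac2q\big)\log f_\ell(\mu_\ell)-\tfrac2qc_0\ell\ge\kappa\ell-O(\ell/q+\ell^{20/21}).$$
By \eqref{eq:mono}, the rounding costs $O(1)$ per block. Lemma \ref{lem:flat}(b) transfers this bound to $p_B(z_B)$. A single cut has $p_B(0)=g_k$ in the continuous model, and $p_B(0)\ge g_ke^{-g_k}$ in the discrete model. Using (R3) in the latter case, we obtain
$$\log p(\E S)\ge\sum_k\log g_k+\kappa n-O\big(n\log^2n/q+n\ell^{-1/21}+n^{1-\eps}\big).\qed$$

\section{Dominant netflows have regular weights}\label{sec:dom}

Both sides of the formula in Theorem \ref{thm:vol} are homogeneous of degree $d$ in $a$. So we may assume there that $h(a)=1$.

\begin{proposition}\label{prop:dom}
Let $a$ be dominant and let $n$ be large. If $h(a)=1$, then the weights of $a$ in the continuous model are $\frac13$-regular. If $a$ is as in Theorem \ref{thm:kost}, then its weights in the discrete model are $\frac\eps5$-regular.
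\end{proposition}

\proof Write $h=h(a)$. The sequence $0,s_1,\ldots,s_n,0$ is concave, so
$$s_k\ge \frac hn\min(k,n+1-k).$$
From $\E S=s$ we get $m(g_k)\le s_k\le n^2m(g_k)$. In the continuous model this gives $1\le g_k\le n^3$. In the discrete model, $s_k\ge1$, so it gives $1/(2h)\le g_k\le\log(1+n^2)$. This proves (R1).

We prove (R3) next. In the discrete model $W\ge0$ and $\sum_{L\ge1}W(L\gamma)\le\pi^2/(6\gamma)$. Taking $\gamma=h^{-1/2}$, we get
$$g\cdot s\le\Phi(g)\le\Phi(\gamma\one)=O(n\sqrt h).$$
All but $2nh^{-1/4}$ cuts have $s_k\ge h^{3/4}$, and the remaining cuts have $g_k=O(\log n)$. Hence
$$\sum g_k=O(nh^{-1/4}\log n)=O(n^{1-\eps/4}\log n).$$

For (R2) we compare the flow $x_{ij}=m(r_{(i,j]})$ with its own shift. For $0\le i<j\le n-1$ put $D_{ij}=x_{ij}-x_{i+1,j+1}$. The flow equations at the vertices $i$ and $i+1$ give
$$\sum_{j>i}D_{ij}-\sum_{j<i}D_{ji}=a_i-a_{i+1}-x_{in}-x_{0,i+1}.$$
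Multiply by $-g_{i+1}$ and sum over $0\le i\le n-1$. We obtain
\begin{equation}\label{eq:shift}
\sum_{i<j}D_{ij}(g_{j+1}-g_{i+1})=\sum_{i}g_{i+1}(a_{i+1}-a_i)+\sum_ig_{i+1}(x_{in}+x_{0,i+1}).
\end{equation}
The first sum on the right is at most $0$, because $a$ is dominant. The second is $O(\log n)$ by \eqref{eq:tele}. Every term on the left is nonnegative, because $m$ is decreasing and $r_{(i+1,j+1]}-r_{(i,j]}=g_{j+1}-g_{i+1}$. Keeping only the terms with $j=i+1$, we get
$$\sum_k\big(m(g_k)-m(g_{k+1})\big)(g_{k+1}-g_k)=O(\log n).$$

We have $-m'(r)\ge1/(2r^2)$ for all $r$ in the continuous model, and for $r\le1$ in the discrete model. When $g_k$ and $g_{k+1}$ lie in this range, the $k$th term is at least
$$\frac{(g_{k+1}-g_k)^2}{2g_kg_{k+1}}\ge\frac12\log^2\frac{g_{k+1}}{g_k}.$$
By the Cauchy-Schwarz inequality, these $k$ contribute $O(\sqrt{n\log n})$ to the sum in (R2). In the discrete model there are at most $2\sum g_k$ other values of $k$, and each contributes $O(\log n)$. This proves (R2). \qed

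\medskip

Propositions \ref{prop:reg} and \ref{prop:dom} prove Theorems \ref{thm:vol} and \ref{thm:kost} with $e^{\kappa n}$ in place of $(e/2\pi)^{3n/2}$.

\section{The constant $(e/2\pi)^{3/2}$}\label{sec:const}

The next proposition completes the proofs of Theorems \ref{thm:vol}, \ref{thm:kost} and \ref{thm:reg}.

\begin{proposition}
We have $\kappa=\frac32\log\frac e{2\pi}$.
\end{proposition}

\proof We apply what has been proved to $CRY_n$, for which $s=\one$. Put $E=\binom{n+1}2=d+n$. The weights satisfy $\sum g_k=g\cdot\E S=E$, and they maximize $\prod r_I$ among all weights with this sum. Therefore $g_k=\frac E2(\xi_{k-1}-\xi_k)$, where the points $1=\xi_0>\cdots>\xi_n=-1$ maximize $\Delta=\prod_{i<j}(\xi_i-\xi_j)$. By a theorem of Stieltjes \cite[Theorem 6.7.1]{sz}, the interior points are the zeros of $P_n'$, where $P_n$ is the Legendre polynomial.

Write $\xi_k=\cos\theta_k$. The $\theta_k$ are the zeros in $[0,\pi]$ of $y(\theta)=\sin^{3/2}\theta\,P_n'(\cos\theta)$. This function satisfies \cite[Section 4.7]{sz}
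$$y''+\Big(\big(n+\tfrac12\big)^2-\frac3{4\sin^2\theta}\Big)y=0.$$
By Sturm's comparison theorem, $\theta_k-\theta_{k-1}\ge\pi/(n+\frac12)$. These $n$ differences sum to $\pi$. It follows that $\theta_k=k\pi/n+O(1/n)$ and that $\sum\log(\theta_k-\theta_{k-1})=n\log(\pi/n)+O(1)$. Now use
$$\xi_{k-1}-\xi_k=2\sin\frac{\theta_k+\theta_{k-1}}2\,\sin\frac{\theta_k-\theta_{k-1}}2\qquad\text{and}\qquad\int_0^1\log\sin(\pi t)\,dt=-\log2.$$
We obtain
\begin{equation}\label{eq:gaps}
\sum_k\log(\xi_{k-1}-\xi_k)=n\log\frac\pi{2n}+o(n).
\end{equation}

The leading coefficients of the Chebyshev polynomials show that $2^d\Delta=|\det(\cos k\theta_i)_{0\le i,k\le n}|$. The $i$th row has squared norm at most $n+1$, and at most $\frac{n+1}2+\frac1{2\sin\theta_i}$. So Hadamard's inequality gives $\log(2^d\Delta)\le\frac n2\log\frac n2+O(\log n)$. If we replace $\theta_i$ by $(2i+1)\pi/(2n+2)$, the columns become orthogonal and the determinant has absolute value $\sqrt2\,(\frac{n+1}2)^{(n+1)/2}$. Since $\Delta$ is maximal,
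\begin{equation}\label{eq:disc}
\log\Delta=-d\log2+\frac n2\log\frac n2+O(\log n).
\end{equation}

Propositions \ref{prop:reg} and \ref{prop:dom} give
$$\log V=E-d\log\frac E2-\log\Delta+\sum_k\log(\xi_{k-1}-\xi_k)+\kappa n+o(n).$$
We have $\log d!=d\log d-d+O(\log n)$ and $d\log(E/d)=n+O(1)$. Combining these with \eqref{eq:gaps} and \eqref{eq:disc},
$$\log(d!\,V)=d\log4-\tfrac32n\log n+\big(\kappa+\log\pi-\tfrac12\log2\big)n+o(n).$$
On the other hand, $\log C_i=i\log4-\frac32\log i-\frac12\log\pi+O(1/i)$. So \eqref{eq:cry} gives
$$\log(d!\,V)=d\log4-\tfrac32n\log n+\big(\tfrac32-\log4-\tfrac12\log\pi\big)n+O(\log n).$$
Comparing the coefficients of $n$ yields $\kappa=\frac32(1-\log2\pi)$. \qed

\section{Lattice points of the Chan-Robbins-Yuen polytope}\label{sec:ehr}

When the weights can be estimated directly, Theorem \ref{thm:kost} gives a closed form. We illustrate this with the Ehrhart polynomial of $CRY_n$, for which no exact formula is known \cite{lem}.

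\begin{corollary}
For every $\eps>0$ there is $\delta>0$ such that, for $n^\eps\le t\le n^{1-\eps}$, the number of lattice points of $t\,CRY_n$ is
$$\Big(\frac{e^{3/2}}{4\cdot6^{3/4}\sqrt\pi}\;t^{-3/4}\,e^{\pi\sqrt{2t/3}}\Big)^n\exp\big(O(n^{1-\delta})\big).$$
\end{corollary}

\proof We work in the discrete model with $s=t\one$. Define $\gamma$ by $\sum_{L\ge1}L\,m(L\gamma)=t$, and put $\varphi=t\gamma+\sum_{L\ge1}W(L\gamma)$. We use the classical estimates
$$\sum_LW(L\gamma)=\frac{\pi^2}{6\gamma}+\frac12\log\frac\gamma{2\pi}+O(\gamma),\qquad\sum_LL\,m(L\gamma)=\frac{\pi^2}{6\gamma^2}+O(1/\gamma).$$
With $\gamma_0=\pi/\sqrt{6t}$, they give $\gamma=\gamma_0(1+O(\gamma_0))$ and $\varphi=\pi\sqrt{2t/3}+\frac12\log\frac{\gamma_0}{2\pi}+O(\gamma_0)$.

Let $g$ be the weights of $s$. Then $\Phi(g)\le\Phi(\gamma\one)\le n\varphi$. For a lower bound, note that $\sum_Im(|I|\gamma)\chi_I\le s$. Bound each $W(r_I)$ below by its tangent line at $|I|\gamma$, and keep the remainder $\psi(g_k)=\int_\gamma^{g_k}(m(\gamma)-m(r))\,dr$ for the edges of length one. This gives
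$$\Phi(g)\ge\sum_{L=1}^n(n+1-L)\big(W(L\gamma)+L\gamma\,m(L\gamma)\big)+\sum_k\psi(g_k)\ge n\varphi-O(t)+\sum_k\psi(g_k).$$
Hence $\Phi(g)=n\varphi+O(t)$ and $\sum\psi(g_k)=O(t)$.

We have $\psi(g_k)\ge c\min(1,\log^2(g_k/\gamma))$ for an absolute constant $c>0$, and $|\log(g_k/\gamma)|=O(\log n)$. By the Cauchy-Schwarz inequality, $\sum\log g_k=n\log\gamma+O(\sqrt{nt}\log n)$. Theorem \ref{thm:kost} now gives
$$\log K=n(\varphi+\log\gamma_0+\kappa)+O(n^{1-\delta}),$$
which is the stated formula. \qed

\medskip

Our results fall short of an asymptotic equivalence. They also say nothing about whether the Ehrhart polynomial of $CRY_n$ has positive coefficients, which remains open \cite{lem}. The left side of \eqref{eq:shift} is only $O(\log n)$, which suggests that the true error terms are much smaller than the ones we have proved. Can the factor $\exp(O(n^{1-\delta}))$ in Theorems \ref{thm:vol} and \ref{thm:kost} be replaced by $n^{O(1)}$?

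\end{document}
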